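# The converse to Crew's rigidity theorem, and the convergence of deformations of overconvergent isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Katz's rigidity criterion for irreducible overconvergent isocrystals with quasi-unipotent local monodromy on open subsets of $\mathbb P^1_{\bar{\mathbb F}_p}$. Wild ramification is allowed, and no Frobenius structure is assumed. This answers a question of Crew and Agrawal for that class. Over any algebraically closed field, we show that Agrawal's universal formal deformation of an irreducible $F$-isocrystal converges as a family of connections. The tangent directions that integrate to families of isocrystals are exactly those of slope at most $0$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, let $K_0=W(k)[1/p]$, and let $\bar K$ be an algebraic closure of $K_0$. Let $Z\subset\mathbb P^1(k)$ be a finite set containing $\infty$, and put $U=\mathbb P^1\setminus Z$.

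An *isocrystal* is an overconvergent isocrystal on $U$ over a finite extension of $K_0$. Isomorphism and irreducibility are understood over $\bar K$. Following [Ag], $E$ is *physically rigid* if it is determined up to isomorphism by its Robba fibres $E_z$, $z\in Z$. Write $H^1_p=\operatorname{im}(H^1_c\to H^1)$ and
$$H(E)=H^1_p(U,\operatorname{End}E).$$

### Previous results

For irreducible complex local systems on a punctured line, physical rigidity is equivalent to the vanishing of the analogous space (Katz [Ka1]). The same holds for $\ell$-adic sheaves (Katz [Ka1], Fu [Fu]). For an irreducible isocrystal $E$, under non-Liouville hypotheses, the following were known.

* Crew [Cr2, Theorem 1] proved that $H(E)=0$ implies physical rigidity. He asked whether the converse holds.
* Agrawal [Ag, Theorems 6.1 and 6.2] proved that the *formal* deformations of $E$ with fixed Robba fibres form a smooth prorepresentable functor with symplectic tangent space $H(E)$. He proposed realizing these deformations geometrically in order to prove the converse.

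More recently, Xu and Yi [XY] deduced the physical rigidity of certain isocrystals from that of their underlying connections. Oh and Shimizu [OS] constructed moduli stacks of crystalline isocrystals with a Frobenius endomorphism, and showed that its irreducible fixed points are discrete. I know of no earlier proof of the converse, and of no earlier determination of which of Agrawal's deformations can be realized.

### New results

Quasi-unipotence and the phrase "local data defined over $\bar{\mathbb F}_p$" are explained in §2. The latter condition is automatic if $k=\bar{\mathbb F}_p$.

**Theorem A.** *Let $E$ be an irreducible isocrystal with quasi-unipotent Robba fibres.*

1. *Suppose its local data are defined over $\bar{\mathbb F}_p$. Then $E$ is physically rigid if and only if $H(E)=0$. If $H(E)\neq0$, infinitely many non-isomorphic irreducible isocrystals have the same Robba fibres as $E$.*
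2. *For arbitrary local data, if $E$ is physically rigid, then it has a Frobenius structure and all slopes of $H(E)$ lie in the open interval $(0,1)$.*

An *analytic family through $E$* is a connection $\nabla+\omega(s)\,dt$ with $\omega(0)=0$, where $\omega$ is analytic on the product of a polydisc and a strict neighbourhood of the tube of $U$. Its Kodaira–Spencer map takes values in $H^1(U,\operatorname{End}E)$.

**Theorem B.** *Let $E$ be an irreducible isocrystal with a Frobenius structure, over any $k$. Let $H^{\le0}\subset H(E)$ be the part of slope $\le 0$.*

1. *Agrawal's universal formal deformation with fixed Robba fibres is the completion of an analytic family of connections through $E$.*
2. *There is an analytic family through $E$ whose Kodaira–Spencer map is an isomorphism onto $H^{\le0}$, and whose $\bar K$-fibres are pairwise non-isomorphic isocrystals with the same Robba fibres as $E$.*
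3. *Conversely, if all $\bar K$-fibres of an analytic family through $E$ are overconvergent, its Kodaira–Spencer map lands in the slope $\le0$ part of $H^1(U,\operatorname{End}E)$.*

By Poincaré duality the slopes of $H(E)$ are symmetric under $\lambda\mapsto1-\lambda$. Hence the subspace of Agrawal's tangent space realized by families of isocrystals has at most half its dimension. It can be zero although $H(E)\ne0$ (Example 7.2). The proposed route to the converse therefore cannot work in general. We deduce Theorem A(1) instead from the following count, valid in every genus.

**Theorem C.** *Let $C$ be a smooth affine geometrically connected curve over $\mathbb F_q$, and let $E$ be a geometrically irreducible overconvergent $\bar{\mathbb Q}_p$-$F$-isocrystal on $C$. Put $h=\dim H^1_p(C,\operatorname{End}^0E)$, where $\operatorname{End}^0$ denotes trace zero.*

*For every sufficiently large prime $\ell$ there is $m_0\ge 1$ with the following property. For all $j\geq0$ and $m=m_0\ell^j$, the curve $C\otimes\mathbb F_{q^m}$ carries at least $(\ell^j+1)^h$ overconvergent $F$-isocrystals which, geometrically, are irreducible, are pairwise non-isomorphic, and have the determinant and Robba fibres of $E$.*

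Here "geometrically" refers to the underlying isocrystal.

Two cases of Crew's question remain open: Robba fibres that are not quasi-unipotent, and local data not defined over $\bar{\mathbb F}_p$ when all slopes lie in $(0,1)$. Our notion of rigidity is Agrawal's, which allows finite extensions of the coefficient field.

## 2. Conventions

Put $t_z=t-[z]$, using Teichmüller lifts, and $t_\infty=1/t$. For a coefficient field $K$ and $a<1$, let $V_a$ be the complement in $\mathbb P^1_K$ of the discs $|t_z|<a$. Put $A=A_K=\varinjlim_a\mathcal O(V_a)$, and let $\mathcal R_z$ be the Robba ring in $t_z$.

An isocrystal is the same as a finite free differential $A$-module with solvable Robba fibres [Ag, §5]. In particular, a differential module with the same Robba fibres as an isocrystal is an isocrystal.

A differential $\mathcal R_z$-module is *quasi-unipotent* if it becomes unipotent over the extension of $\mathcal R_z$ attached to a finite Galois extension of $k((t_z))$. Over $\bar K$, these modules form a tensor category equivalent to that of pairs $(\tau,N)$ [Ma, An]. Here $\tau$ is a representation of $I_z=\operatorname{Gal}(k((t_z)))$ with open kernel, and $N$ is a nilpotent endomorphism commuting with $\tau$. We call $(\tau,N)$ the *type* of the module.

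Isocrystals with a Frobenius structure are quasi-unipotent, by the $p$-adic monodromy theorem. Quasi-unipotent isocrystals have finite-dimensional cohomology and satisfy Poincaré duality [Cr1]. They also satisfy the non-Liouville hypotheses of [Cr2] and [Ag].

The local data of $E$ are *defined over $\bar{\mathbb F}_p$* if $Z\subset\mathbb P^1(\bar{\mathbb F}_p)$ and each $\tau_z$ factors through $\operatorname{Gal}(\bar{\mathbb F}_p((t_z)))$. The Galois extensions involved are then defined over some $\mathbb F_q((t_z))$. Hence the $E_z$ are defined over a finite extension $L$ of $\mathbb Q_p$ containing all $[z]$. Since $(\tau,qN)\cong(\tau,N)$, each $E_z$ is isomorphic to its pullback along the $\bar K$-linear map $t\mapsto t^q$.

## 3. Proof of Theorem C

Put $\Pi=\pi_1(C\otimes\bar{\mathbb F}_q)$, and let $z$ run over the points at infinity. A *coefficient* is an overconvergent $\bar{\mathbb Q}_p$-$F$-isocrystal or a lisse $\bar{\mathbb Q}_\ell$-sheaf. Cohomology is geometric. A lisse sheaf also has a type at $z$: the group $I_z$ acts by $\tau_z\exp(t_\ell N_z)$, where $t_\ell:I_z\to\mathbb Z_\ell$ is the tame character.

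For each $\ell\ne p$ fix an isomorphism $\bar{\mathbb Q}_p\cong\bar{\mathbb Q}_\ell$. *Companions* are coefficients with the same Frobenius polynomials at all closed points. We use the following published results.

* **(F1)** [Laf, Ab] An irreducible coefficient has a constant twist with determinant of finite order. Irreducible coefficients with determinant of finite order are pure of weight $0$, and their Frobenius polynomials are defined over a number field. Companionship is a bijection between the $p$-adic and the $\ell$-adic ones.
* **(F2)** [De, 1.8.4 and 3.2.3], [Cr1, §10], [Ke] Let a coefficient be pure of weight $0$. Its $L$-function is the ratio of the Frobenius polynomials of $H^1_c$ and $H^2_c$. The spaces $H^0,H^1_p,H^2_c$ are pure of weights $0,1,2$. There is a Frobenius-equivariant exact sequence
$$0\to H^0\to\bigoplus_z(\ker N_z)^{\tau_z}\to H^1_c\to H^1_p\to0.$$
The weight $1-i$ part of $(\ker N_z)^{\tau_z}$ has dimension $b_i(z)$, the number of Jordan blocks of size $i$ of $N_z$ on the $\tau_z$-invariants.
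* **(F3)** (Deligne; see [EK]) There are finitely many irreducible lisse sheaves of given rank and determinant with bounded Swan conductors.
* **(F4)** (Drinfeld [Dr2]; see [BGP]) An absolutely irreducible compatible system has absolutely irreducible reduction at almost all places.
* **(F5)** (de Jong's conjecture, proved by Gaitsgory [Ga]) Let $\mathbb F$ be a finite field of characteristic $\ell\ne2,p$. A continuous representation $\pi_1(C)\to\mathrm{GL}_n(\mathbb F((X)))$ has finite image on $\Pi$.

The next lemma is known in substance (compare [CL]). We include a proof using Deligne's trick of highly ramified twists.

**Lemma 3.1.** *Companions that are pure of weight $0$ have the same $\dim H^0$, the same $\dim H^1_p$, and the same type at every $z$.*

*Proof.* By (F2) there is no cancellation in the $L$-function, so it determines $\dim H^2_c$ and $\dim H^1_p$. The $L$-function of the dual determines $\dim H^0$. The exact sequence then shows that companions have the same sums $\sum_z b_i(z)$.

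We may extend the constant field and shrink $C$. Fix $z$ and an irreducible representation $\chi$ of $I_z$ with open kernel. Take the Katz–Gabber extension [Ka2] of $\chi^\vee$, and pull it back along a rational function with a simple zero at $z$. After shrinking $C$, this gives a lisse sheaf of finite monodromy restricting to $\chi^\vee$ on $I_z$. Tensor it with an Artin–Schreier sheaf that is unramified at $z$ and has very large breaks at all other points at infinity.

The resulting representation of a finite Galois group defines a pair of companions with equal types. Tensor the given companions with them. All $b_i(z')$ with $z'\ne z$ now vanish. The number $b_i(z)$ counts the Jordan blocks of size $i$ of the original $N_z$ on the multiplicity space of $\chi$. These numbers determine the type. ∎

An irreducible coefficient is geometrically semisimple, since its geometric socle is Frobenius-stable. Applying the lemma to internal Homs shows that the bijection in (F1) preserves geometric irreducibility and geometric isomorphism.

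We now prove Theorem C. The fixed-point method is that of de Jong [dJ] and Drinfeld [Dr1]. The local conditions are the minimal ones of [CHT], and the congruence argument is modelled on the proof of (F4).

**Step 1: choice of $\ell$.** Enlarge $\mathbb F_q$ so that all $z$ are rational, and twist so that $\det E$ has finite order. Let $n$ be the rank of $E$ and $\rho$ its $\ell$-adic companion.

Let $\Sigma$ be the set of irreducible $F$-isocrystals on $C$ with the same determinant and the same $\tau_z$ as $E$, but arbitrary $N_z$. It is finite by (F1), (F3) and Lemma 3.1. For all large $\ell$:

(a) $\ell>\max(n,2,p)$, and $\ell$ is prime to the orders of the groups $\tau_z(I_z)$;

(b) the reduction $\bar\rho$ is absolutely irreducible on $\Pi$;

(c) no member of $\Sigma$ other than $E$ has all its Frobenius polynomials congruent to those of $E$ at the chosen place above $\ell$.

For (b), apply (F4) over $\mathbb F_{q^{n!}}$. The Frobenius of that field fixes each isotypic component of the semisimple representation $\bar\rho|_\Pi$, so there is only one. Its multiplicity is one because $\pi_1(C)/\Pi$ is procyclic. For (c), note that a nonzero algebraic number is a unit above almost all primes.

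Let $\mathcal O$ be the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, with residue field $\mathbb F$. By (a), $\rho|_{I_z}$ factors through $\tau_z(I_z)\times\mathbb Z_\ell$. Hence $\bar\rho|_{I_z}$ is the reduction of a representation over $\mathcal O$ of the shape
$$\rho_z=\bigoplus_i\chi_i\otimes\exp(t_\ell J_i).$$
Here the $\chi_i$ are absolutely irreducible with image of order prime to $\ell$, and the $J_i$ are nilpotent Jordan blocks. The finite part of $\rho_z$ is $\tau_z$. A representation of this shape is determined by its reduction. The standard description of the commutant of a Jordan matrix gives
$$\operatorname{End}_{I_z}(\rho_z\otimes B)=\operatorname{End}_{I_z}(\rho_z)\otimes B\tag{1}$$
for every $\mathcal O$-algebra $B$.

**Step 2: a smooth deformation ring.** Consider deformations of $\bar\rho|_\Pi$ to Artinian local $\mathcal O$-algebras $B$, with determinant $\det\rho$, whose restriction to each $I_z$ is isomorphic to $\rho_z\otimes B$.

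By (1), automorphisms of $\rho_z\otimes B$ lift along surjections. The local condition is therefore stable under fibre products along surjections. By Schlessinger's criterion the functor is prorepresented by a quotient $R$ of Mazur's ring. In particular, $R$ is topologically generated by traces [Maz].

Put $\mathfrak s=\operatorname{ad}^0\bar\rho$. The tangent space is $H^1_p(\mathfrak s)$; call its dimension $h'$. Since $C$ is affine, $H^2(\Pi,\mathfrak s)=0$. So a deformation lifts along any small surjection $B'\to B$, with the correct determinant.

The restriction of the deformation to $I_z$ also lifts to a conjugate of $\rho_z\otimes B'$. The two lifts differ by a class in $H^1(I_z,\mathfrak s)$. The map
$$H^1(\Pi,\mathfrak s)\to\bigoplus_zH^1(I_z,\mathfrak s)$$
is surjective, because its cokernel is $H^2_c(\mathfrak s)$, which is dual to $H^0(\mathfrak s)=0$. We can thus correct the global lift so that it satisfies the local conditions. Hence $R\cong\mathcal O[[x_1,\dots,x_{h'}]]$.

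**Step 3: fixed points.** Conjugating $\rho_z$ by a local Frobenius gives a representation of the same shape with isomorphic reduction, hence an isomorphic representation. So Frobenius induces an automorphism $\phi$ of $R$. Put
$$R_m=R/(\phi^mx_1-x_1,\dots,\phi^mx_{h'}-x_{h'}).$$

Over $R_m$, the universal representation extends to a lift of $\bar\rho$ on $\pi_1(C\otimes\mathbb F_{q^m})=\Pi\rtimes\hat{\mathbb Z}$. Since $\ell\nmid n$, we can rescale the image of Frobenius so that the determinant is $\det\rho$.

If $R_m\otimes\mathbb F$ had positive dimension, there would be a local homomorphism $R_m\to\mathbb F'[[X]]$, with $\mathbb F'$ finite, whose image is not contained in $\mathbb F'$. But by (F5) all traces of elements of $\Pi$ map into $\mathbb F'$, and traces generate $R$. So $R_m\otimes\mathbb F$ is Artinian. The $h'$ equations and a uniformizer therefore form a regular sequence, and $R_m$ is finite free and nonzero over $\mathcal O$.

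Next, $R_m\otimes\bar{\mathbb Q}_\ell$ is reduced. A tangent vector at a point $x$ gives a Frobenius-invariant class in $H^1_p(\operatorname{ad}\rho_x)$. This space has weight $1$, so the class is zero. The tangent vector thus kills all traces, and is zero.

We obtain $\operatorname{rank}_{\mathcal O}R_m$ geometrically irreducible sheaves on $C\otimes\mathbb F_{q^m}$ with local monodromies $\rho_z$. They have different traces on $\Pi$, so they are geometrically non-isomorphic.

**Step 4: the local monodromy is correct.** Take a point of $R_1$. Its $p$-adic companion lies in $\Sigma$ and is congruent to $E$. By (c) it is $E$. Thus $\rho|_{I_z}\cong\rho_z$ over $\bar{\mathbb Q}_\ell$.

For both $\operatorname{ad}^0\rho$ and $\mathfrak s$ we have
$$\dim H^1_p=-\chi_c-\sum_z\dim H^0(I_z,\cdot).$$
The Euler characteristic is unchanged by reduction, and so are the local terms, by (1). With Lemma 3.1 this gives $h'=h$.

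**Step 5: counting.** Let $\mathfrak n$ be the maximal ideal of $\mathbb F[[x_1,\dots,x_h]]$. Choose $m_0$ such that $\phi^{m_0}$ is trivial on $\mathfrak n/\mathfrak n^2$. The linear operator $\Delta=\phi^{m_0}-1$ maps $\mathfrak n^i$ into $\mathfrak n^{i+1}$.

For $m=m_0\ell^j$ we have $\phi^m-1=\Delta^{\ell^j}$. So the parameter ideal defining $R_m\otimes\mathbb F$ lies in $\mathfrak n^{\ell^j+1}$. Its colength equals its multiplicity, which is at least $(\ell^j+1)^h$. Taking companions and applying Lemma 3.1 proves Theorem C. ∎

## 4. Proof of Theorem A(1)

Assume $Z\subset\mathbb P^1(\bar{\mathbb F}_p)$. Let $\mathcal C$ be the category of isocrystals over finite extensions $L$ of $\mathbb Q_p$ containing the $[z]$, in the limit over $L$. Extension of scalars from $\mathcal C$ to $\bar K$ satisfies
$$\operatorname{Hom}(M_{\bar K},M'_{\bar K})=\operatorname{Hom}(M,M')\otimes_{\bar{\mathbb Q}_p}\bar K.\tag{2}$$
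Indeed, a continuous $L$-linear form $K\to L$, applied to coefficients, takes horizontal sections to horizontal sections. Such forms separate points, and the space of horizontal sections is finite-dimensional.

Fix $L$. Let $\mathcal W$ be the group of automorphisms of $\bar K$ that fix $L$ and induce a power of Frobenius on $K_0$. It acts on isomorphism classes of isocrystals through the coefficients, fixing $t$. The following is a variant of Drinfeld–Lang descent.

**Lemma 4.1.** *Let $\mathcal S$ be a finite $\mathcal W$-stable set of classes of irreducible quasi-unipotent isocrystals with local data defined over $\bar{\mathbb F}_p$. Then every $E\in\mathcal S$ comes from $\mathcal C$.*

*Proof.* The kernel $\mathcal W'$ of the action on $\mathcal S$ is normal of finite index. Its intersection with $\operatorname{Gal}(\bar K/K_0L)$ is open, so its fixed field $K$ is finite over $K_0$ and $\mathcal W$-stable. The obstruction to defining $E$ over $K$ lies in $\operatorname{Br}(K)$, which vanishes because $k$ is algebraically closed. So $E$ is defined over $K$.

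Adjoin to $K$ a large finite Galois extension $L'$ of $\mathbb Q_p$. By the classification in §2,
$$E_z\cong\bigoplus_\chi D_\chi\otimes\bigl(W_\chi\otimes\mathcal R_z,\ d+N_\chi\,dt_z/t_z\bigr).$$
Here the $D_\chi$ are non-isomorphic absolutely irreducible modules of finite monodromy, defined over $L'$. Choose $L'$-rational bases of the $D_\chi$ and Jordan bases of the $W_\chi$. In the resulting basis of $E_z$, the connection is defined over $L'$, and every horizontal endomorphism has a constant matrix. Use these bases to extend $E$ across the residue discs. By GAGA we get a vector bundle $\bar E$ on $\mathbb P^1_K$.

Choose $\sigma\in\mathcal W'$ that fixes $L'$ and induces a positive power of Frobenius. There is a $\sigma$-semilinear horizontal bijection $\psi:E\to E$. Its matrix in the chosen basis of $E_z$ is a horizontal automorphism, hence constant. So $\psi$ acts bijectively on the finite-dimensional spaces $H_i=H^0(\bar E(i\infty))$.

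By Dieudonné–Manin, after replacing $(\sigma,\psi)$ by $(\sigma^b,c\psi^b)$ for suitable $b\ge1$ and $c\in K^\times$, some $H_i$ contains a nonzero fixed vector. The $A$-span of the fixed vectors of $E$ is stable under the connection, so it equals $E$. Finitely many fixed generators define a quotient of the Gauss norm on $E$, for which $\psi$ is an isometry. Hence every $H_i$ has slope $0$, and $H_i=H_i^\psi\otimes_{K^\sigma}K$.

The free $K[t]$-module $\bigcup_iH_i$ therefore descends to $K^\sigma[t]$, and has a $\psi$-fixed basis. This is also a basis of $E$ over $A$. In it the connection matrix is fixed by $\sigma$, so it is defined over $K^\sigma$, a finite extension of $\mathbb Q_p$. ∎

**Corollary 4.2.** *An irreducible quasi-unipotent $M\in\mathcal C$ remains irreducible over $\bar K$.*

*Proof.* Apply the lemma to the irreducible subquotients of $M_{\bar K}$. An irreducible subobject then comes from some $M'\in\mathcal C$. By (2) there is a nonzero map $M'\to M$. It is surjective, so the ranks agree. ∎

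*Proof of Theorem A(1).* If $H(E)=0$, apply Crew's theorem. For the rest, let $\mathcal S$ be the set of irreducible isocrystals with the Robba fibres of $E$. It suffices to show that $H(E)=0$ if $\mathcal S$ is finite.

Take $L$ and $q$ as in §2. Then $\mathcal S$ is $\mathcal W$-stable, so $E$ comes from some $E_0\in\mathcal C$.

Pullback along the $\bar K$-linear map $t\mapsto t^q$ is an autoequivalence of the category of isocrystals [Laz]. It preserves the given Robba fibres, so it permutes $\mathcal S$, and some power of it fixes $E$. By (2), $E_0$ underlies a geometrically irreducible $\bar{\mathbb Q}_p$-$F$-isocrystal over a finite field.

By the index formula [Cr2, §1], $\dim H^1_p(\operatorname{End})$ depends only on the types, so it is the same for $E_0$ and $E$. Since $H^1_p(U,\mathcal O)=0$, the integer $h$ of Theorem C equals $\dim H(E)$. If $h>0$, then Theorem C, (2) and Corollary 4.2 give arbitrarily many elements of $\mathcal S$. Thus $h=0$. ∎

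## 5. Proof of Theorem B(1)

Let $E$ be irreducible and quasi-unipotent over $K$, with connection $d+G\,dt$ on $A^n$. Put
$$\mathsf A=M_n(A),\qquad \mathsf R=M_n\Bigl(\prod_z\mathcal R_z\Bigr),\qquad \partial v=\frac{dv}{dt}+[G,v].$$

The Mittag-Leffler decomposition gives $\mathsf R=\mathsf R^+\oplus\mathsf A$. Here $\mathsf R^+$ consists of the matrices that are analytic on the open residue discs of $Z$ and vanish at $\infty$. Let $P$ be the projection onto $\mathsf R^+$.

Let $|v|_r$ be the maximum of the Gauss norms on the circles $|t_z|=r$. Then $|Pv|_r\le|v|_r$. As $r$ increases, $|v|_r$ is nondecreasing on $\mathsf R^+$ and nonincreasing on $\mathsf A$. For a power series $v=\sum v_\nu s^\nu$ put
$$|v|_{r,\epsilon}=\sup_\nu|v_\nu|_r\,\epsilon^{|\nu|}.$$
We take $a<1$ so close to $1$ that the finitely many fixed matrices and changes of variable below are defined for $a\le|t_z|<1$.

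**Lemma 5.1.** *Let $B=B_1\oplus B_2$ be a $K$-algebra, decomposed as a vector space, and let $v\in B[[s]]$ satisfy $v(0)=0$. There are unique $v_i\in B_i[[s]]$ with $v_i(0)=0$ and $1+v=(1+v_1)(1+v_2)$. If $B$ has a submultiplicative ultrametric norm, the projections have norm at most $1$, and $|v|_\epsilon\le1$, then $|v_i|_\epsilon\le|v|_\epsilon$.*

*Proof.* Solve $v_1+v_2=v-v_1v_2$ by induction on the degree. ∎

The same proof applies to truncated series, and gives existence and uniqueness over any Artinian local $K$-algebra.

### The framed deformation

A deformation of $E$ with trivialized Robba fibres is a pair $(\omega,g)$ satisfying
$$\partial g=g\omega,\tag{3}$$
where $\omega$ has coefficients in $\mathsf A$, $g$ has coefficients in $\mathsf R$, and $(\omega,g)\equiv(0,1)$ modulo the maximal ideal of the base. The deformed connection is $d+(G+\omega)dt$, and $g$ identifies its Robba fibres with those of $E$. By Lemma 5.1, a unique global change of basis arranges that $g=1+u$ with $u$ having coefficients in $\mathsf R^+$.

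By [Ag, Theorems 6.1 and 6.2], this functor is smooth, has no infinitesimal automorphisms, and has finite-dimensional tangent space
$$T=\ker(P\partial:\mathsf R^+\to\mathsf R^+)=H^1_c(U,\operatorname{End}E).$$
It is therefore prorepresentable. The cokernel of $P\partial$ is $H^2_c(U,\operatorname{End}E)$. The surjection $T\to H(E)$ is $v\mapsto[\partial v]$.

Choose a projection $\operatorname{pr}:\mathsf R^+\to T$ depending on finitely many Taylor coefficients, and linear coordinates $s$ on $T$. The map $u\mapsto\operatorname{pr}u$ is an isomorphism on tangent spaces, hence an isomorphism of formal schemes. So the universal solution of (3) is a pair $\omega(s)$, $g(s)=1+u(s)$ with $\operatorname{pr}u(s)=s$.

**Proposition 5.2.** *We have $|u|_{a,\epsilon}=O(\epsilon)$ and $|\omega|_{a,\epsilon}=O(\epsilon)$ as $\epsilon\to0$.*

*Proof.* Work modulo $(s)^{m+1}$. Write $\|\cdot\|_r$ for $|\cdot|_{r,\epsilon}$ on truncated series, and put $\theta=\|u\|_a$. All constants, and all thresholds for "$\theta$ small", will be independent of $m$ and $\epsilon$. For $\theta\le1$, equation (3) gives
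$$\|\omega\|_r\le\|\omega\|_a\le C\theta\qquad(a\le r<1).\tag{4}$$

*Claim.* For each $b\in[a,1)$ we have $\|u\|_b\le C_b\theta$ when $\theta$ is small.

Fix $z$. Over a finite étale extension of $\mathcal R_z$, with coordinate $y$ and degree $e$, a change of basis turns $E_z$ into $d+N\,dy/y$, with $N$ nilpotent in Jordan form. The norm at $|t_z|=r$ becomes the norm at $|y|=r^{1/e}$.

Put $\alpha=a^{1/e}$ and $\beta=b^{1/e}$, and choose $\beta'\in(\beta,1)$. With $D=y\,d/dy+\operatorname{ad}N$, equation (3) becomes $D\tilde g=\tilde g\tilde\omega$, where
$$\|\tilde g-1\|_\alpha\le C\theta,\qquad\|\tilde\omega\|_{\beta'}\le C\theta.$$

By Lemma 5.1 write $\tilde g=g_+g_-$, where $g_+-1$ involves only positive powers of $y$ and $g_--1$ only nonpositive powers. Then $\|g_--1\|_r\le C\theta$ for all $r\in[\alpha,1)$. Put
$$\eta=g_+^{-1}Dg_+=(g_-\tilde\omega-Dg_-)g_-^{-1}.$$
The first expression shows that $\eta=\sum_{j\ge1}\eta_jy^j$. The second shows that $\|\eta\|_{\beta'}\le C\theta$.

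Write $g_+=\sum_{j\ge0}g_jy^j$, with $g_0=1$. Then
$$(j+\operatorname{ad}N)g_j=\sum_{i<j}g_i\eta_{j-i}.$$
The inverse of $j+\operatorname{ad}N$ has norm at most $|j|^{-2n}$. Therefore
$$\|g_j\|\beta'^{\,j}\le\max_{0<j_1<\dots<j_l=j}(C\theta)^l\,p^{2n\sum_iv_p(j_i)}.$$
The $j_i$ are distinct integers in $[1,j]$. So for every integer $\kappa\ge0$,
$$\sum_iv_p(j_i)\le l\kappa+\sum_{d>\kappa}jp^{-d}\le l\kappa+jp^{-\kappa}.$$
Choose $\kappa$ with $p^{2np^{-\kappa}}\le\beta'/\beta$. Whenever $Cp^{2n\kappa}\theta\le1$, we get $\|g_j\|\beta^j\le Cp^{2n\kappa}\theta$ for all $j\ge1$. This proves the claim.

The continuous map $(P\partial,\operatorname{pr}):\mathsf R^+\to\mathsf R^+\times T$ of Fréchet spaces is injective with finite-dimensional cokernel. By the open mapping theorem it is a topological embedding. So there are $b$ and $C$ such that
$$|v|_a\le C\max(|P\partial v|_b,|\operatorname{pr}v|)\qquad(v\in\mathsf R^+).$$
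By (3), $P\partial u=P(u\omega)$. With (4) and the claim, this gives
$$\theta\le C'\max(\theta^2,\epsilon)$$
whenever $\theta\le\delta$, for some constants $C'$ and $\delta<1/C'$. Thus $\theta\le\delta$ implies $\theta\le C'\epsilon$.

For fixed $m$, the number $\theta$ is continuous in $\epsilon$ and tends to $0$ with $\epsilon$. It therefore cannot reach $\delta$ while $\epsilon<\delta/C'$. In that range $\theta\le C'\epsilon$ for every $m$. The bound on $\omega$ follows from (4). ∎

Restrict $s$ to a subspace of $T$ mapping isomorphically onto $H(E)$. This gives a convergent family whose completion has trivializable Robba fibres and whose Kodaira–Spencer map is an isomorphism onto $H(E)$. Agrawal's functor is smooth and prorepresentable, so this completion is universal. This proves Theorem B(1).

## 6. Proofs of Theorems B(2) and A(2)

Let $\sigma$ be an automorphism of $K$ lifting the $q$-power Frobenius, and let $F$ be the $\sigma$-semilinear map $t\mapsto t^q$. Let $\Phi$ be the matrix of an isomorphism $F^*E\to E$. Slopes are normalized by $v(q)=1$.

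The ring endomorphism $\varphi(v)=\Phi F(v)\Phi^{-1}$ of $\mathsf R$ preserves $\mathsf A$. It satisfies
$$\partial\varphi(v)=qt^{q-1}\varphi(\partial v),\qquad|\varphi(v)|_{r^{1/q}}\le C|v|_r\quad(a\le r<1).\tag{5}$$
The Frobenius of $T$ is $P\varphi$. By Dieudonné–Manin, after replacing $F$ by a power, we may choose the coordinates $s=(x,y)$ so that its matrix is $\operatorname{diag}(\Lambda_1,\Lambda_2)$, with $|\Lambda_1^{-1}|\le1$ and $|\Lambda_2|<1$. Thus $x$ gives coordinates on $T^{\le0}$.

**Frobenius on the deformation space.** Apply $\varphi$ to the coefficients of $g(s)$. By (5), the result again solves an equation of the form (3). Lemma 5.1 and universality give
$$\varphi(g)=(g\circ f)\,w,\qquad w\in1+(s)\mathsf A[[s]],\tag{6}$$
for a tuple of power series $f$.

By Proposition 5.2, (5) and Lemma 5.1, both $w-1$ and $g\circ f-1$ have norm $O(\epsilon)$ for $|\cdot|_{a^{1/q},\epsilon}$. Hence $f=\operatorname{pr}(g\circ f-1)$ converges. It has the form
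$$f(x,y)=\bigl(\Lambda_1x+f_1(x,y),\ \Lambda_2y+f_2(x,y)\bigr),$$
where $f_1,f_2$ have order at least $2$. Rescale the coordinates by a large power of $p$. We may then assume that the supremum norms of the coefficients of $f_1$ and $f_2$ are less than $1$, and that
$$|u|_{a,1}<1,\qquad|w-1|_{a^{1/q},1}<1.$$

**An invariant graph.** We use Hadamard's graph transform. Consider tuples $\alpha(x),\gamma(x)$ of power series over $\mathcal O_K$, with $\alpha(0)=0$ and $\gamma$ of order at least $2$. Write $\beta=(\alpha,\gamma^\sigma\circ\alpha)$. The map
$$(\alpha,\gamma)\longmapsto\bigl(\Lambda_1^{-1}(x-f_1\circ\beta),\ \Lambda_2\,\gamma^\sigma\circ\alpha+f_2\circ\beta\bigr)$$
is a strict contraction for the supremum norm on coefficients. At its fixed point, $\Gamma(x)=(x,\gamma(x))$ satisfies $\beta=\Gamma^\sigma\circ\alpha$ and $f\circ\beta=\Gamma$.

Put $\mathbf g=g\circ\Gamma$. Substituting $\beta$ into (6) gives
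$$\varphi(\mathbf g)\circ\alpha=\mathbf g\cdot(w\circ\beta).$$
We now use Dwork's trick. Substituting integral series does not increase $|\cdot|_{r,1}$, so (5) yields
$$|\mathbf g^{\pm1}|_{r^{1/q},1}\le C\,|\mathbf g^{\pm1}|_{r,1}.$$
Starting from $r=a$, these norms are finite at all radii $a^{1/q^i}$. By convexity they are finite on $[a,1)$.

Thus, for every $\bar K$-point $x$ with $|x|<1$, the matrix $\mathbf g(x)$ is invertible over the Robba rings. It identifies the Robba fibres of
$$E_x=\bigl(A^n,\ d+(G+\omega(\Gamma(x)))\,dt\bigr)$$
with those of $E$. In particular, $E_x$ is an isocrystal. Restrict $x$ to a subspace $T'\subset T^{\le0}$ mapping isomorphically onto $H^{\le0}$. The resulting family has the required Kodaira–Spencer map.

**The fibres are distinct.** Write $\ker(\partial|_{\mathsf R})=K\oplus\mathfrak c$, a finite-dimensional space. The map $T'\oplus\mathfrak c\to\mathsf R^+$, $(x,c)\mapsto x+Pc$, is injective. Indeed, $x=-Pc$ gives $\partial x\in\partial\mathsf A$, so $x=0$. Then $c$ is a global endomorphism of $E$, hence a scalar, hence zero. So there is $\delta>0$ such that
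$$|x+Pc|_a\ge\delta\max(|x|,|c|_a),$$
and this persists after extension of scalars.

Suppose $v:E_x\to E_{x'}$ is an isomorphism, with $|x|,|x'|\le\epsilon<\min(\delta,1)$. The matrix $\mathbf g(x')v\,\mathbf g(x)^{-1}$ is horizontal. Write it as $\lambda+c$, with $\lambda$ scalar and $c\in\mathfrak c\otimes\bar K$. Then
$$v=\lambda+\lambda\,\mathbf g(x')^{-1}\bigl(\mathbf g(x)-\mathbf g(x')\bigr)+\mathbf g(x')^{-1}c\,\mathbf g(x).$$
We have $Pv=0$. Also $\mathbf g(x)=1+x+\cdots$, with coefficients of norm at most $1$ for $|\cdot|_a$. Therefore
$$|\lambda(x-x')+Pc|_a\le\epsilon\max(|\lambda|\,|x-x'|,\,|c|_a).$$
It follows that $c=0$ and $\lambda(x-x')=0$. Since $v\ne0$, we get $x=x'$. This proves Theorem B(2). ∎

*Proof of Theorem A(2).* The first part is Crew's argument [Cr2]. The types of $E$ are defined over a cyclotomic field $\mathbb Q_p(\mu_d)$. Put $K=K_0(\mu_d)$, and choose $\sigma$ fixing $\mu_d$.

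All Galois conjugates of $E$ over $K$ have the same Robba fibres, so they are isomorphic to $E$. As $\operatorname{Br}(K)=0$, the isocrystal $E$ is defined over $K$. Likewise $F^*E$ has the same Robba fibres as $E$, so $F^*E\cong E$. By Theorem B(2), $H^{\le0}=0$. By duality there are no slopes $\ge1$. ∎

## 7. Proof of Theorem B(3)

Let $M$ be a finite free differential $A$-module, and let $G_i$ be the matrix of $(d/dt)^i$ on a basis. Say that $M$ has *growth $\le b$* if $|G_i/i!|=O(i^b)$ in the Gauss norm. Equivalently, all solutions on the generic unit disc have logarithmic growth of order at most $b$. This property passes to subquotients, finite direct sums and Frobenius pullbacks. We use two published results.

* **(F6)** (Dwork–Robba; [DGS, §IV.3]) If $M$ is overconvergent of rank $n$, then $|G_i/i!|\le i^{n-1}\max_{j<n}|G_j|$ for all $i\ge1$.
* **(F7)** Every overconvergent $F$-isocrystal $M$ on $U$ has a filtration $0=M_0\subset\dots\subset M_l=M$ by overconvergent $F$-isocrystals whose successive quotients are *pure of bounded quotient* (PBQ), with strictly decreasing largest generic slopes (Tsuzuki [Ts, Theorem 3.27]). For a PBQ object, the generic log-growth filtration is the slope filtration shifted by the largest slope (Chiarellotto–Tsuzuki [CT, Theorem 7.1]). In particular, the generic slopes of a PBQ object of growth $\le b$ differ by at most $b$.

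Let $(R,\mathfrak m)$ now prorepresent all deformations of $E$, with no local conditions, and let $\mathcal E$ be the universal deformation. The ring $R$ is formally smooth with tangent space $H^1(U,\operatorname{End}E)$ [Ag, Theorems 6.1 and 6.2].

Frobenius pullback of deformations is bijective on this tangent space. It therefore gives a $\sigma$-semilinear automorphism $\phi$ of $R$, and an $F\otimes\phi$-semilinear Frobenius structure on $\mathcal E$ lifting $\Phi$. The $F$-isocrystal $\mathfrak m/\mathfrak m^2$ is the dual of $H^1(U,\operatorname{End}E)$.

**Lemma 7.1.** *Let $J\subset\mathfrak m$ be an open $\phi$-stable ideal. If $M=\mathcal E/J\mathcal E$ has growth $\le b$, then all slopes of $R/J$ are at least $-b$.*

*Proof.* The module $M$ is an overconvergent $F$-isocrystal, with graded pieces $E\otimes\operatorname{gr}_{\mathfrak m}^i(R/J)$.

We first show that every nonzero horizontal map $v:M\to E$ is a multiple of the reduction map. Let $i$ be maximal with $v(\mathfrak m^iM)\ne0$, and suppose $i\ge1$. After composing $v$ with multiplication by a suitable element of $\mathfrak m^{i-1}$, we may assume $i=1$. On $\mathfrak mM/\mathfrak m^2M$, the map $v$ is then $1\otimes\xi$ for a nonzero tangent vector $\xi$. So $v$ splits the self-extension of $E$ with class $\xi$, which is impossible.

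Take the filtration of (F7). Its top quotient $Q$ is an iterated extension of copies of the isocrystal $E$, so it has a nonzero map to $E$. By the previous paragraph, the reduction map factors through $Q$.

Let $\lambda$ be the largest generic slope of $E$. The largest generic slope of $Q$ is then at least $\lambda$, and hence so is that of every $M_i/M_{i-1}$. These quotients have growth $\le b$, so all generic slopes of $M$ are at least $\lambda-b$. If $\mu$ is a slope of $R/J$, then $\lambda+\mu$ is a generic slope of $M$. Hence $\mu\ge-b$. ∎

*Proof of Theorem B(3).* By restricting to a line and rescaling, we may assume that the family $E_s$ is parametrized by the closed unit disc. The bound (F6) is uniform in $s$. By the maximum principle, it also bounds every $s$-coefficient of $G_i(s)/i!$. So $E_s/s^{m+1}E_s$ has growth $\le n-1$ for every $m$.

Let $c:R\to K[[s]]$ classify the family, and fix $m\ge1$. Put
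$$J_0=c^{-1}(s^{m+1}),\qquad J=\bigcap_{i\ge0}\phi^i(J_0).$$
All these ideals contain $\mathfrak m^{m+1}$. So the intersection is a finite one, and $\phi(J)=J$. The module $\mathcal E/J\mathcal E$ embeds in a finite sum of the modules
$$\mathcal E/\phi^i(J_0)\mathcal E\cong (F^i)^*(\mathcal E/J_0\mathcal E),$$
and $\mathcal E/J_0\mathcal E$ embeds in $E_s/s^{m+1}E_s$. Thus $\mathcal E/J\mathcal E$ has growth $\le n-1$.

Suppose the Kodaira–Spencer class has a nonzero component of slope $\mu>0$. Then it pairs nontrivially with an element of slope $-\mu$ in $\mathfrak m/\mathfrak m^2$. Lift that element to an element $x$ of slope $-\mu$ in $\mathfrak m/\mathfrak m^{m+1}$.

The series $c(x)$ has order exactly $1$, so $x^m$ is nonzero in $R/J$. It has slope $-m\mu$. Lemma 7.1 gives $m\mu\le n-1$. Since $m$ is arbitrary, this is a contradiction. ∎

**Example 7.2.** Let $p$ be odd, and let $\pi:Y\to\mathbb P^1$ be the quotient of a supersingular elliptic curve by $\pm1$, with branch locus $Z$. Let $\mathcal L$ be the rank one isocrystal on $Y$ attached to an unramified character of odd prime order different from $p$.

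Then $E=\pi_*\mathcal L$ is irreducible on $U$, and $\operatorname{End}E=\pi_*(\mathcal O\oplus\mathcal L^2)$. So $H(E)=H^1_{\rm rig}(Y)$, which has dimension $2$ and slope $1/2$. Agrawal's formal deformation space is a smooth surface, but by Theorem B none of its nonzero tangent vectors is tangent to a family of isocrystals. Nevertheless, varying $\mathcal L$ gives infinitely many isocrystals with the same Robba fibres, as Theorem A predicts.
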